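\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.95in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Id}{\mathbb I}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cA}{\mathcal A}
\newcommand{\one}{\mathbf 1}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\textbf{\large SHARP CONDITIONS FOR THE EXISTENCE OF GLOBAL WEAK SOLUTIONS\\
TO THE KINETIC HOOKEAN DUMBBELL MODEL\\ IN TWO SPACE DIMENSIONS}}
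\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the integrability of the initial conformation tensor $\sigma_0$ that is needed to solve the Hookean dumbbell model with centre-of-mass diffusion in a bounded planar Lipschitz domain. For initial velocities in $L^2$, there is exactly one global weak solution if $\sigma_0\in L\exp(\delta\sqrt{\log L})$ for some $\delta>0$. For initial velocities in $H^1_0$, there is exactly one global weak solution obeying the energy inequality if $\sigma_0\in L\,\phi(\log L)$, where $\phi$ is concave and $\int^\infty\phi(r)r^{-2}\dd r=\infty$. In both cases the Oldroyd-B model is the macroscopic closure. Both conditions are optimal: whenever the weight violates them, there are unforced data in the corresponding class, with arbitrarily small free energy, that admit no weak solution on any time interval. In the second case the fluid can be taken to be initially at rest. The nonexistence results assume no energy inequality.

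\medskip\noindent
\textit{Keywords:} Kinetic polymer models, Hookean dumbbell model, Navier--Stokes--Fokker--Planck system, Oldroyd-B model, uniqueness, nonexistence
\end{abstract}

\section{Introduction}

This paper identifies optimal integrability conditions on the initial elastic stress under which the Hookean dumbbell model of a dilute polymeric fluid has a global weak solution in two space dimensions. The solvent occupies a bounded Lipschitz domain $\Omega\subset\R^2$. Given $T>0$, its velocity $u$ and pressure $p$ satisfy
\begin{equation}\label{NS}
\partial_tu+(u\cdot\nabla)u-\nu\Delta u+\nabla p=f+k\,\nabla\cdot\sigma,\qquad \nabla\cdot u=0\qquad\text{in }\Omega\times(0,T],
\end{equation}
with $u=0$ on $\partial\Omega$ and $u(0)=u_0$. Derivatives without a subscript act on $x$, and $(\nabla u)_{ij}=\partial_ju_i$.

A polymer molecule is represented by two beads joined by a linear spring with conformation vector $q\in D:=\R^2$. The probability density $\psi(x,q,t)$ of $q$ obeys the Fokker--Planck equation
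\begin{equation}\label{FP}
\partial_t\psi+u\cdot\nabla\psi+\nabla_q\cdot\big((\nabla u)\,q\,\psi\big)=\eps\Delta\psi+\frac\gamma2\,\nabla_q\cdot\Big(M\nabla_q\frac\psi M\Big),\qquad M(q):=\frac{e^{-|q|^2/2}}{2\pi},
\end{equation}
with a homogeneous Neumann condition on $\partial\Omega$ and $\psi(0)=\psi_0$. The constants $\nu,k,\eps,\gamma$ are positive; $\gamma=1/(2\lambda)$, where $\lambda$ is the Deborah number. The equations are coupled through the Kramers stress $k(\sigma(\psi)-\rho(\psi)\Id)$, where
\begin{equation}\label{Kr}
\sigma=\sigma(\psi):=\int_Dq\,q^{\rm T}\psi\dd q,\qquad \rho(\psi):=\int_D\psi\dd q .
\end{equation}
With $\mathcal F(s):=s(\log s-1)+1$, we call $\psi_0$ \emph{admissible} if
\[
\psi_0\ge0,\qquad\rho(\psi_0)\equiv1,\qquad \cH(\psi_0):=\int_{\Omega\times D}M\mathcal F(\psi_0/M)\dd q\dd x<\infty .
\]
We write $\sigma_0:=\sigma(\psi_0)$ and $\theta_0:=\tr\sigma_0$. Finiteness of $\cH(\psi_0)$ implies that $\theta_0\in L^1(\Omega)$; see \cite[Lemma 2.3]{BS}. Taking second moments in \eqref{FP} gives, formally,
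\begin{equation}\label{OB}
\partial_t\sigma+(u\cdot\nabla)\sigma-(\nabla u)\sigma-\sigma(\nabla u)^{\rm T}-\eps\Delta\sigma+\gamma\sigma=\gamma\Id,
\end{equation}
again with a homogeneous Neumann condition, and with $\sigma(0)=\sigma_0$.

\begin{definition}
Model {\rm(P)}, the Hookean dumbbell model, consists of \eqref{NS}--\eqref{Kr}. Model {\rm(Q)}, the Oldroyd-B model with stress diffusion, consists of \eqref{NS} and \eqref{OB}.
\end{definition}

For either model, the \emph{energy inequality} is the statement that, for a.e.\ $t\in(0,T)$,
\begin{equation}\label{EI}
\frac12\int_\Omega\big(|u|^2+k\tr\sigma\big)(t)+\int_0^t\!\!\int_\Omega\Big(\nu|\nabla u|^2+\frac{k\gamma}2\tr(\sigma-\Id)\Big)
\le\frac12\int_\Omega\big(|u_0|^2+k\theta_0\big)+\int_0^t\langle f,u\rangle .
\end{equation}

Let us recall what is known. In two dimensions, Barrett and Boyaval \cite{BB} constructed global weak solutions of (Q), and Constantin and Kliegl \cite{CK} proved global regularity. For the kinetic problem, Barrett and S\"uli \cite{BS12} treated all finite-energy data when the spring force grows superlinearly. They reached the Hookean case in \cite[Theorem 5.1]{BS}, which is the starting point of the present work. That theorem gives existence for (P), and closure to (Q), when $\partial\Omega\in C^{2,\mu}$, $u_0\in H^1_0$, $\psi_0/M\in L^2_M$, $\sigma_0\in H^1$, and $f\in L^2(0,T;L^2)\cap L^r(0,T;L^s)$ for some $r>1$, $s>2$. La \cite{La} proved existence and uniqueness in the whole plane for $u_0\in H^2$ and densities with controlled moments of all orders. D\k{e}biec and S\"uli \cite{DS} lowered the regularity required in \cite{BS}, still within an $L^2$ theory for the stress. For general finite-energy data, \cite{BS} and \cite{DS} provide only solutions with a defect measure in the stress, and the existence of weak solutions is recorded as an open question in \cite{DS}.

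Here we work under either of the following hypotheses, in which $H\subset L^2$ and $V\subset H^1_0$ are the usual spaces of solenoidal fields:
\begin{align}
&u_0\in H,\quad f\in L^2(0,T;H^{-1}),\quad \int_\Omega\theta_0\exp\big(\delta\sqrt{\log_+\theta_0}\,\big)\dd x<\infty\ \text{ for some }\delta>0;\tag{H1}\label{H1}\\
&u_0\in V,\quad f\in L^2(0,T;L^2),\quad \liminf_{N\to\infty}\frac1{\log N}\int_\Omega\theta_0\min\{\log_+\theta_0,N\}\dd x=0.\tag{H2}\label{H2}
\end{align}
Theorem \ref{main} establishes global existence, closure and the energy equality under \eqref{H1} or \eqref{H2}. Uniqueness holds among all weak solutions under \eqref{H1}, and among those satisfying \eqref{EI} under \eqref{H2}. The condition on $\theta_0$ in \eqref{H2} holds if $\theta_0\,\phi(\log_+\theta_0)\in L^1$ for a concave $\phi$ with $\int^\infty\phi(r)r^{-2}\dd r=\infty$.

Theorem \ref{sharp} shows that neither the weight in \eqref{H1} nor this integral test can be relaxed. For instance, when $u_0\in V$, existence always holds for $\sigma_0\in L\log L/\log\log L$, and it can fail for $\sigma_0\in L\log L/(\log\log L)^{1+\delta}$, even with $u_0=0$ and $f=0$. In particular, the question in \cite{DS} has a negative answer in two dimensions.

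As in \cite{BS}, we first solve (Q) and then solve \eqref{FP} with the resulting velocity. The link between the two is that (P) selects the \emph{minimal} solution of \eqref{OB}, the increasing limit of solutions with truncated data. Such limits are familiar from the heat equation with a singular potential \cite{BG}. We also use Nash's smoothing argument \cite{Nash} and the commutator method of DiPerna and Lions \cite{DL}. The nonexistence proof projects the stress onto the heat kernel in logarithmic time, in the spirit of \cite{GW}.

Section \ref{sec2} fixes the notation. Section \ref{sec3} treats existence and uniqueness of minimal solutions of (Q). In Section \ref{sec4} we solve \eqref{FP} for a given finite-energy velocity and identify its stress. These results are combined in Section \ref{sec5}, and their optimality is proved in Section \ref{sec6}. Section \ref{sec7} comments on defect measures and on what is not covered.

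\section{Preliminaries}\label{sec2}

The spaces $H$ and $V$ are the closures of the solenoidal fields in $C_0^\infty(\Omega)$ in $L^2$ and $H^1$, and $A:V\to V'$ is the Stokes operator. We write $\|\cdot\|_p$ for the $L^p$ norm in $x$, $\|\cdot\|:=\|\cdot\|_2$, and $(\cdot,\cdot)$ for the $L^2$ inner product. Matrices carry the Frobenius norm, symmetric matrices are ordered as quadratic forms, and $\mathring S:=S-\frac12(\tr S)\Id$. For a time interval $I$ let
\[
\cX(I):=L^\infty(I;L^2(\Omega))\cap L^2(I;H^1(\Omega)),\qquad\text{and let}\quad \cU:=L^\infty(0,T;H)\cap L^2(0,T;V).
\]
We shall use the inequalities of Ladyzhenskaya and Nash,
\begin{equation}\label{GN}
\|g\|_4^2\le C\|g\|\,\|g\|_{H^1},\qquad \|g\|^2\le C\|g\|_1\|g\|_{H^1}.
\end{equation}
By the first, $\cX(I)\subset L^4(\Omega\times I)$ with a constant independent of $I$. The space $H^1_M$ is the Sobolev space on $\Omega\times D$ with weight $M$.

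\begin{definition}\label{weak}
Let $u\in\cU$ and $\Gamma:=\nabla u-\frac\gamma2\Id$. A solution of \eqref{FP} with datum $\psi_0$ is a function $\psi\ge0$ with $\rho(\psi)\le1$, $\cH(\psi)\in L^\infty(0,T)$ and $\sqrt{\psi/M}\in L^2(0,T;H^1_M)$, such that
\[
\int_0^T\!\!\int_{\Omega\times D}\Big[\psi\Big(\partial_t\varphi+u\cdot\nabla\varphi+\Gamma q\cdot\nabla_q\varphi+\frac\gamma2\Delta_q\varphi\Big)-\eps\nabla\psi\cdot\nabla\varphi\Big]+\int_{\Omega\times D}\psi_0\varphi(0)=0
\]
for all $\varphi\in C_0^\infty(\overline\Omega\times D\times[0,T))$. The pair $(u,\psi)$ is a weak solution of {\rm(P)} if, in addition, with $\sigma=\sigma(\psi)$,
\begin{equation}\label{wNS}
-\int_0^T(u,\partial_tw+\nu\Delta w)\dd t=(u_0,w(0))+\int_0^T\big[(u\otimes u-k\sigma,\nabla w)+\langle f,w\rangle\big]\dd t
\end{equation}
for all solenoidal $w\in C_0^\infty(\Omega\times[0,T))$.
\end{definition}

The entropy bound gives $\sigma(\psi)\in L^\infty(0,T;L^1)$. Weak solutions in the sense of \cite{BS} or \cite{DS} satisfy Definition \ref{weak}.

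All the difficulties occur at $t=0$, so we use the time scales $t_n:=e^{-n}$ and the intervals $I_n:=(t_{n+1},t_n)$, for integers $n$ with $t_n<T$. For $u\in\cU$ we put
\[
\tn F_n:=\|F\|_{L^2(\Omega\times I_n)},\quad [u]_n:=\tn{\nabla u}_n+\|u\|_{L^4(\Omega\times I_n)},\quad b(t):=1+\|\nabla u(t)\|,\quad d_n:=\|b\|_{L^2(I_n)}.
\]

\begin{lemma}\label{stokes}
Let $F\in L^1(0,T;L^2)$ and $w(t):=\int_0^te^{-\nu(t-s)A}\,\nabla\cdot F(s)\dd s$. Then
\[
\|w\|_{\cX(I_n)}\le C\sum_{i\ge n}e^{-(i-n)/2}\tn F_i .
\]
\end{lemma}

\begin{proof}
Let $w_i$ correspond to $F\one_{I_i}$. The energy estimate gives $\|w_i\|_{\cX(0,T)}\le C\tn F_i$, which suffices for $i=n,n+1$. For $i\ge n+2$, use $\|w_i(t_i)\|_{V'}\le Ct_i^{1/2}\tn F_i$ together with the spectral bounds $\|e^{-\nu tA}\|_{V'\to H}\le Ct^{-1/2}$ and $\|e^{-\nu tA}\|_{V'\to V}\le Ct^{-1}$.
\end{proof}

Suppose that $u\in\cU$ satisfies \eqref{wNS} with $\sigma\in L^1(0,T;L^2)$. Testing with the eigenfunctions of $A$ shows that $u$ is the sum of the Stokes flow with data $(u_0,f)$ and the function $w$ above with $F=k\mathring\sigma-u\otimes u$.

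\section{The Oldroyd-B model}\label{sec3}

\subsection{The linear stress equation}

Fix $u\in\cU$ and consider, for symmetric $S$, the Neumann problem
\begin{equation}\label{lin}
\partial_tS+(u\cdot\nabla)S-(\nabla u)S-S(\nabla u)^{\rm T}-\eps\Delta S+\gamma S=F,\qquad S(0)=S_0 .
\end{equation}
The constants in this subsection depend on $u$ and $T$ only through an upper bound for $\|b\|_{L^2(0,T)}$.

\begin{lemma}\label{L2}
Let $S_0\in L^2(\Omega)$ and $F\in L^{4/3}(\Omega\times(0,T))$. Then \eqref{lin} has a unique weak solution $S\in\cX(0,T)$. It belongs to $C([0,T];L^2)$, and $\|S\|_{\cX(0,T)}\le C(\|S_0\|+\|F\|_{L^{4/3}})$. If $S_0\ge0$ and $F\ge0$, then $S\ge0$. If $u^l\in\cU$, $u^l\rightharpoonup u$ in $L^2(0,T;V)$ and $F^l\rightharpoonup F$ in $L^2(0,T;L^2)$, then the corresponding solutions converge to $S$ in $L^2(0,T;L^2)$.
\end{lemma}

\begin{proof}
A solution in $\cX(0,T)$ lies in $L^2(0,T;H^1)\cap L^4$, and its time derivative lies in the dual of this space. It is therefore continuous in $L^2$ and may be used as a test function. By \eqref{GN},
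\begin{equation}\label{en}
\frac{\rm d}{{\rm d}t}\|S\|^2+\eps\|S\|_{H^1}^2\le Cb^2\|S\|^2+2|(F,S)| .
\end{equation}
This gives uniqueness, the bound and, by Galerkin's method, existence.

Let $S_-$ be the projection of $S$ onto the cone of negative semidefinite matrices. It is the gradient of $S\mapsto\frac12|S_-|^2$, and $SS_-=S_-^2$, $\partial_iS:\partial_iS_-\ge|\partial_iS_-|^2$. If $F\ge0$, testing with $S_-$ gives \eqref{en} for $S_-$ without the last term. This proves positivity.

Finally, the solutions $S^l$ are bounded in $\cX(0,T)$, with $\partial_tS^l$ bounded in $L^2(0,T;(W^{1,4})')$. The Aubin--Lions theorem and uniqueness give the last assertion.
\end{proof}

We write $\cS_uS_0$ for the solution with $F=0$, and $\Sigma_u$ for the solution with $S_0=0$ and $F=\gamma\Id$.

\begin{lemma}\label{nash}
In the setting of Lemma \ref{L2}, for $0\le s\le t\le T$ and $\tau\in[0,1]$,
\begin{align}
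\|S(t)\|_1&\le\|S(s)\|_1+\int_s^t\big(2b\|S\|+\|F\|_1\big)\dd r,\label{kato}\\
(t+\tau)^2\|S(t)\|^2+\int_s^t(r+\tau)^2\|S\|_{H^1}^2\dd r&\le C(s+\tau)^2\|S(s)\|^2+C\!\int_s^t\!\big(\|S\|_1^2+(r+\tau)^2|(F,S)|\big)\dd r.\label{nashw}
\end{align}
If $F=0$ and $N(t):=\tau^{1/2}\|S_0\|+\sup_{r\le t}\|S(r)\|_1$, then
\begin{equation}\label{amp}
\|S(t)\|\le\frac{CN(t)}{\sqrt{t+\tau}},\qquad N(t)\le N(s)\exp\Big(C\int_s^t\frac{b(r)}{\sqrt{r+\tau}}\dd r\Big).
\end{equation}
\end{lemma}

\begin{proof}
For \eqref{kato}, test with $S/\sqrt{|S|^2+\eta}$ and let $\eta\to0_+$. For \eqref{nashw}, multiply \eqref{en} by $(t+\tau)^2$, note that $2(t+\tau)\|S\|^2\le\frac\eps2(t+\tau)^2\|S\|_{H^1}^2+C\|S\|_1^2$ by \eqref{GN}, and apply Gr\"onwall's lemma. The first bound in \eqref{amp} follows from \eqref{nashw} with $s=0$. Inserting it in \eqref{kato} gives the second.
\end{proof}

Now let $0\le S_0\in L^1(\Omega)$, and choose $0\le S_0^l\in L^2(\Omega)$ increasing to $S_0$ a.e. The sequence $\cS_uS_0^l$ is increasing. If it is bounded in $L^\infty(0,T;L^1)$, we say that \emph{$\cS_uS_0$ exists}, and define it as the limit.

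Neither the existence nor the limit depends on the sequence chosen. Indeed, let $R_0\in L^2$ with $0\le R_0\le S_0$. Then $R_0\le S_0^l+(R_0-S_0^l)_+$. The last term is bounded in norm by $|R_0|$ and tends to zero a.e., hence in $L^2$. Thus $\cS_uR_0\le\lim_l\cS_uS_0^l$.

By monotone convergence, \eqref{amp} remains true for $\cS_uS_0$, with $\tau=0$, $s>0$ and the first term of $N$ omitted. In particular $\cS_uS_0^l(s)$ converges in $L^2$ for each $s>0$, and so $\cS_uS_0$ is a solution of class $\cX(s,T)$.

\begin{definition}
A minimal solution of {\rm(Q)} with initial stress $\sigma_0$ is a pair $(u,\sigma)$ such that $u\in\cU$, $\cS_u\sigma_0$ exists, $\sigma=\Sigma_u+\cS_u\sigma_0$, and \eqref{wNS} holds.
\end{definition}

A minimal solution satisfies $\|\sigma(t)\|\le Ct^{-1/2}$, so Lemma \ref{stokes} applies to it.

\subsection{Uniform bounds near the initial time}

Put $\sigma_0^K:=\sigma_0\one_{\{\theta_0\le e^{K/2}\}}$ for $K\in\{0,1,\dots,\infty\}$, so that $\|\sigma_0^K\|\le Ce^{K/4}$. A minimal solution with initial stress $\sigma_0^K$ is said to have \emph{level} $K$. For each $n$ we split it as
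\[
\sigma=\sigma_n^\flat+\sigma_n^\sharp,\qquad\sigma_n^\flat:=\Sigma_u+\cS_u\sigma_0^{\min(n,K)},\qquad\text{so that}\quad\sigma_n^\sharp\ge0,\quad\|\sigma_n^\flat\|_{\cX(0,T)}\le Ce^{n/4}.
\]

\begin{lemma}\label{apriori}
Let $\cA$ be a family of minimal solutions of arbitrary levels, bounded in $\cU\times L^\infty(0,T;L^1)$. Assume either \eqref{H1}, or \eqref{H2} together with the energy inequality for each member of $\cA$. Then there are $n_0$, $C$ and a nonincreasing null sequence $\omega_n\ge e^{-n/4}$ such that, for all $(u,\sigma)\in\cA$ and $n\ge n_0$,
\begin{equation}\label{ap1}
\sup_{t\le t_n}\|\sigma_n^\sharp(t)\|_1+t_n^{1/2}\|\sigma\|_{\cX(I_n)}\le C\omega_n,
\end{equation}
and such that, for every $L>0$,
\begin{equation}\label{ap2}
\liminf_{n\to\infty}\ \omega_n\sup_{\cA}\exp\Big(L\sum_{i=n_0}^n(d_i+\omega_i)\Big)=0 .
\end{equation}
\end{lemma}

\begin{proof}
A bound on the first term in \eqref{ap1} gives $\|\sigma(t_{n+1})\|\le Ct_n^{-1/2}\omega_n$ by \eqref{amp}, and Lemma \ref{L2} then bounds the second term. It therefore suffices to treat the first term and \eqref{ap2}.

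\emph{Hypothesis \eqref{H1}.} Apply \eqref{amp} to $S^j:=\cS_u(\sigma_0^j-\sigma_0^{j-1})$ with $\tau=t_j$. By \eqref{H1}, $N(0)\le Ce^{-\delta\sqrt j/2}$. Moreover,
\[
\int_0^t\frac{b(r)}{\sqrt{r+t_j}}\dd r\le\|b\|_{L^2(0,t)}\sqrt{\log(1+te^j)} .
\]
Hence there is an $\eta>0$, common to all members of $\cA$, such that
\begin{equation}\label{pieces}
\|S^j(t)\|_1+\sqrt{t+t_j}\,\|S^j(t)\|\le Ce^{-\delta\sqrt j/4}\qquad\text{as long as }\|b\|_{L^2(0,t)}\le\eta .
\end{equation}
For such $t$,
\[
\|\sigma\|_{L^2(0,t;L^2)}\le g(t):=C\sqrt t+C\sum_{j\ge1}e^{-\delta\sqrt j/4}\sqrt{\log(1+te^j)},
\]
and $g(t)\to0$ as $t\to0$. Let $\bar u$ be the Navier--Stokes flow with data $(u_0,f)$. The usual two-dimensional energy estimate for $u-\bar u$ (cf.\ \cite[Chapter III]{Temam}) gives
\[
\|b\|_{L^2(0,t)}\le\sqrt t+\|\nabla\bar u\|_{L^2(0,t;L^2)}+Cg(t).
\]
By continuity in $t$, this bound and \eqref{pieces} hold on a common interval $(0,t_{n_0}]$. Summing \eqref{pieces} over $j>n$ proves \eqref{ap1} with $\omega_n:=e^{-\delta\sqrt n/8}+e^{-n/4}$. Also, $\sum_{i\ge n}d_i^2\to0$ uniformly on $\cA$. Thus $\sum_{i\le n}d_i=o(\sqrt n)$ uniformly on $\cA$, and \eqref{ap2} follows.

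\emph{Hypothesis \eqref{H2}.} Define
\begin{equation}\label{tail}
\mathfrak t(r):=\int_{\{\theta_0>e^r\}}\theta_0\dd x,\qquad\Lambda(N):=\int_0^N\mathfrak t(r)\dd r=\int_\Omega\theta_0\min\{\log_+\theta_0,N\}\dd x,
\end{equation}
and let $\omega_n:=\mathfrak t(n/2)+e^{-n/4}$. Testing the momentum equation with $u_0\in V$ and using $\|\sigma(t)\|\le Ct^{-1/2}$ gives
\[
\tfrac12\|u_0\|^2-\tfrac12\|u(t)\|^2\le(u_0,u_0-u(t))\le C\sqrt t .
\]
Subtract from the energy inequality $k/2$ times the integrated trace of the equation for $\sigma_n^\flat$. For $t\le t_n$ this yields
\[
\frac k2\int_\Omega\tr\sigma_n^\sharp(t)+\nu\int_0^t\|\nabla u\|^2\le\frac k2\,\mathfrak t(n/2)+C\sqrt t+k\int_0^t\|\sigma_n^\flat\|\,\|\nabla u\|\le C\omega_n .
\]
This proves \eqref{ap1}, and shows that $U_n:=\sup_{i\ge n}[u]_i\le C\omega_n^{1/4}$.

The Stokes flow with data $(u_0,f)$ lies in $L^\infty(0,T;V)$, and $\tn\sigma_i\le C\omega_i$ by \eqref{ap1}. Lemma \ref{stokes} therefore gives $U_n\le C(e^{-n/4}+\omega_n+U_n^2)$. Consequently $d_n\le C\omega_n$ for $n\ge n_0$, with $n_0$ common to $\cA$.

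If \eqref{ap2} failed, then for some $L'$ the numbers $Y_n:=\exp(L'\sum_{i=1}^n\omega_i)$ would satisfy $\inf_n\omega_nY_n>0$. The increments $Y_n-Y_{n-1}=Y_n(1-e^{-L'\omega_n})$ would be bounded below by a positive constant, so that $\log Y_n\ge\log n-C$. Since $\sum_{i=1}^n\omega_i\le2\Lambda(n)+C$, this contradicts \eqref{H2}.
\end{proof}

\subsection{Existence and uniqueness of minimal solutions}

We use the following result \cite[Theorem 3.1]{BS}, which goes back to \cite{BB}. On a bounded planar Lipschitz domain, if $u_0\in H$, $f\in L^2(0,T;H^{-1})$ and the initial stress is positive semidefinite and in $L^2$, then (Q) has a weak solution in $\cU\times\cX(0,T)$.

\begin{theorem}\label{thmQ}
Under \eqref{H1} or \eqref{H2}, model {\rm(Q)} has a minimal solution such that $\sigma\in C([0,T];L^1)$, $\sigma(0)=\sigma_0$, and equality holds in \eqref{EI}. Under \eqref{H1} there is no other minimal solution. Under \eqref{H2} there is no other minimal solution satisfying \eqref{EI}.
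\end{theorem}

\begin{proof}
\emph{Existence.} For $K<\infty$ let $(u^K,\sigma^K)$ be the solution just quoted, with initial stress $\sigma_0^K$. By Lemma \ref{L2} it is minimal. Testing its equations with $u^K$ and $\frac k2\Id$ gives the energy equality, so Lemma \ref{apriori} applies to this family. By \eqref{amp} with $\tau=0$ and $s=t_n$,
\[
e_n:=\sup_K\|(\sigma^K)_n^\sharp\|_{L^\infty(0,T;L^1)}\le C\omega_n\sup_K\exp\Big(C\sum_{i=n_0}^nd_i\Big).
\]
As $e_n$ is nonincreasing, \eqref{ap2} shows that $e_n\to0$.

Since $\|\sigma^K(t)\|\le Ct^{-1/2}$, the derivatives $\partial_tu^K$ are bounded in $L^{3/2}(0,T;V')$. Along a subsequence, $u^K\to u\in\cU$ weakly in $L^2(0,T;V)$ and strongly in $L^2(0,T;H)$. By Lemma \ref{L2}, $(\sigma^K)_n^\flat\to\Sigma_u+\cS_u\sigma_0^n$ in $L^2(0,T;L^2)$ for each $n$. It follows that
\[
\|\cS_u(\sigma_0^l-\sigma_0^n)\|_{L^\infty(0,T;L^1)}\le e_n\qquad\text{for }l\ge n .
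\]
Hence $\cS_u\sigma_0$ exists and is a limit in $C([0,T];L^1)$, and $\sigma^K\to\sigma:=\Sigma_u+\cS_u\sigma_0$ in $L^1(0,T;L^1)$. We may now pass to the limit in \eqref{wNS} and \eqref{EI}. The energy equality holds between any two positive times $s<t$, because $\sigma\in\cX(s,T)$. Letting $s\to0$ and using the weak continuity of $u$ gives the inequality opposite to \eqref{EI}.

\emph{Uniqueness.} Apply Lemma \ref{apriori} to two solutions $(u,\sigma)$ and $(u',\sigma')$ of level $\infty$, and put $v:=u-u'$, $Z:=\sigma-\sigma'$. For $t>0$, $Z$ solves \eqref{lin} with
\[
F=-(v\cdot\nabla)\sigma'+(\nabla v)\sigma'+\sigma'(\nabla v)^{\rm T}.
\]
Consider the finite quantities
\[
\ell_n:=\sup_{t\le t_n}\|Z(t)\|_1,\qquad z_n:=\sup_{i\ge n}t_i^{1/2}\|Z\|_{\cX(I_i)},\qquad y_n:=\sup_{i\ge n}\|v\|_{\cX(I_i)} .
\]
Lemma \ref{stokes} gives $y_n\le Cz_n+Cy_n\sup_{i\ge n}([u]_i+[u']_i)$, so $y_n\le Cz_n$ for large $n$. By H\"older's inequality and \eqref{ap1},
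\[
\int_{I_n}\|F\|_1\dd t\le C\omega_nz_n,\qquad\int_{I_n}t^2|(F,Z)|\dd t\le Ct_n\omega_nz_n^2 .
\]
Take $\tau=0$ in \eqref{nashw} and let $s\to0$. This gives $z_n^2\le C\ell_n^2+C\omega_nz_n^2$, so $z_n\le C\ell_n$ for large $n$. Then \eqref{kato} yields
\begin{equation}\label{rec}
\ell_n\le\ell_{n+1}+C(d_n+\omega_n)\ell_n .
\end{equation}
On the other hand, \eqref{kato} applied to $\sigma_n^\flat-(\sigma')_n^\flat$ bounds the $L^1$ norm of this difference on $(0,t_n)$ by $Ct_n^{1/2}e^{n/4}$. Together with \eqref{ap1}, this shows that $\ell_n\le C\omega_n$. Iterating \eqref{rec} from a large fixed $n_1$, we obtain
\[
\ell_{n_1}\le C\omega_n\exp\Big(C\sum_{i=n_1}^n(d_i+\omega_i)\Big)\qquad\text{for all }n>n_1 .
\]
By \eqref{ap2}, $\ell_{n_1}=0$, and the solutions agree up to time $t_{n_1}$. For later times \eqref{GN} gives
\[
\frac{\rm d}{{\rm d}t}\big(\|v\|^2+\|Z\|^2\big)\le C\big(b^2+\|\sigma'\|_4^4\big)\big(\|v\|^2+\|Z\|^2\big),
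\]
and Gr\"onwall's lemma completes the proof.
\end{proof}

\section{The Fokker--Planck equation}\label{sec4}

In this section $u\in\cU$ is given. Note that $\tr\Gamma=-\gamma$.

\begin{lemma}\label{comp}
If $\psi$ and $\psi'$ are solutions of \eqref{FP} with data $\psi_0\le\psi_0'$, then $\psi\le\psi'$.
\end{lemma}

\begin{proof}
Let $\xi:=\psi-\psi'$, and let $\xi_\delta:=\xi*\eta_\delta$ be its mollification in $q$. We have $\int_D|\xi|\dd q\le2$ and $\int_D|\nabla\xi|\dd q\in L^2(\Omega\times(0,T))$. Thus, for each $q$, the function $\xi_\delta$ is bounded, belongs to $L^2(0,T;H^1(\Omega))$, and solves the Neumann problem for
\[
\partial_t\xi_\delta+u\cdot\nabla\xi_\delta-\eps\Delta\xi_\delta=\frac\gamma2\Delta_q\xi_\delta-\nabla_q\cdot(\Gamma q\,\xi_\delta)+r_\delta,\qquad r_\delta:=\xi*\nabla_q\cdot(\Gamma q\,\eta_\delta).
\]
The right-hand side is in $L^2(\Omega\times(0,T))$, locally uniformly in $q$. For fixed $(x,t)$, the kernel defining $r_\delta$ is the $L^1$-dilation of a fixed function of mean zero. Hence $\int_D|r_\delta|\dd q$ is bounded by $C|\Gamma|$ and tends to zero a.e., so that $r_\delta\to0$ in $L^1$.

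Let $\chi\in C_0^\infty(D;[0,1])$ equal $1$ on the unit ball. Test the equation with $\beta'(\xi_\delta)\chi(q/R)$, where $\beta$ is a smooth convex approximation of $s\mapsto s_+$. Passing to the limit first in $\beta$ and then in $\delta$ gives, for $R\ge1$ and a.e.\ $t$,
\[
\int_{\Omega\times D}\xi_+(t)\,\chi(q/R)\le C\int_0^T\!\!\int_\Omega(1+|\Gamma|)\int_{|q|\ge R}|\xi| .
\]
The right-hand side tends to zero as $R\to\infty$.
\end{proof}

\begin{theorem}\label{thmFP}
Let $\psi_0$ be admissible. Then \eqref{FP} has a solution if, and only if, $\cS_u\sigma_0$ exists. The solution is unique, and it satisfies $\rho(\psi)\equiv1$ and $\sigma(\psi)=\Sigma_u+\cS_u\sigma_0$.
\end{theorem}

\begin{proof}
Let $\psi_{0,K}:=\min(\psi_0,K)\one_{\{|q|\le K\}}$ for $K\in\mathbb N$. Then $\cH(\psi_{0,K})\le\cH(\psi_0)+|\Omega|$, and the bounded tensors $\sigma(\psi_{0,K})$ increase to $\sigma_0$.

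\emph{Step 1: smooth velocities.} Suppose that $u$ is smooth with compact support. Solve \eqref{FP} with datum $\psi_{0,K}$ in $\Omega\times\{|q|<R\}$, with a homogeneous Dirichlet condition on $|q|=R$. The coefficients of this problem are bounded. By the weak maximum principle, its solution is nonnegative, increases with $R$ and $K$, and lies below the supersolutions
\[
Ke^{\gamma t}\qquad\text{and}\qquad Ke^{K^2+\gamma t}\exp(-e^{-Lt}|q|^2),\qquad L:=2\|\Gamma\|_{L^\infty}+2\gamma .
\]
The energy estimate then bounds its gradient in every polynomially weighted $L^2$ space, uniformly in $R$. The limit $\psi_K$ as $R\to\infty$ may therefore be tested with functions of polynomial growth in $q$.

In this way we find that $\rho(\psi_K)$ solves $\partial_t\rho+u\cdot\nabla\rho=\eps\Delta\rho$, so it is at most $1$ and has constant integral. Likewise, $\sigma(\psi_K)\in\cX(0,T)$ solves \eqref{lin} with $F=\gamma\rho(\psi_K)\Id$. The moment $h:=\int_D(1+|q|^4)\psi_K\dd q$ satisfies
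\[
|\partial_th+u\cdot\nabla h-\eps\Delta h|\le C(1+|\nabla u|)h .
\]
As in \eqref{en}, it is bounded in $L^\infty(0,T;L^2)$ in terms of $K$ and $\|b\|_{L^2(0,T)}$ only.

Testing with $\log(1+\psi_K/\delta)$, using conservation of mass and letting $\delta\to0_+$, we obtain
\[
\int_{\Omega\times D}\psi_K\log\psi_K\Big|_0^t+\int_0^t\!\!\int_{\Omega\times D}\big(4\eps|\nabla\sqrt{\psi_K}|^2+2\gamma|\nabla_q\sqrt{\psi_K}|^2\big)\le\gamma|\Omega|t .
\]
Since $-\log M=\frac12|q|^2+\log2\pi$, this implies that
\begin{equation}\label{ent}
\|\cH(\psi_K)\|_{L^\infty(0,T)}+\big\|\sqrt{\psi_K/M}\big\|^2_{L^2(0,T;H^1_M)}\le C\Big(1+\cH(\psi_0)+\sup_t\int_\Omega\tr\sigma(\psi_K)\Big),
\end{equation}
with $C$ independent of $u$ and $K$.

\emph{Step 2: general velocities.} Approximate $u$ in $L^2(0,T;V)$ by smooth, compactly supported solenoidal fields. For each $K$, the solutions of Step 1 and their fourth moments are bounded in $L^\infty$ and $L^\infty(0,T;L^2)$, respectively. Along a diagonal subsequence they converge weak* in $L^\infty$, and weakly in $L^1$ with weight $1+|q|^2$. We denote the limits by $\psi_K$ again.

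The weak formulation, the monotonicity in $K$ and the properties of $\rho(\psi_K)$ pass to the limit. So does the equation for $\sigma(\psi_K)$, by Lemma \ref{L2}. The left-hand side of \eqref{ent} is convex and lower semicontinuous. The right-hand side converges, because the functions $t\mapsto\int_\Omega\tr\sigma$ are bounded in $H^1(0,T)$ by \eqref{lin}. Thus $\psi_K$ is a solution of \eqref{FP} satisfying \eqref{ent}.

\emph{Step 3: $K\to\infty$.} By conservation of mass, $\rho(\psi_K)$ increases to $1$. By Lemma \ref{L2}, $\sigma(\psi_K)-\cS_u\sigma(\psi_{0,K})$ then increases to $\Sigma_u$.

If $\cS_u\sigma_0$ exists, the bound \eqref{ent} is uniform in $K$. By monotone convergence, $\psi:=\lim_K\psi_K$ is a solution with the stated moments. Conversely, if a solution $\psi$ exists, then $\psi_K\le\psi$ by Lemma \ref{comp}. Hence $\cS_u\sigma(\psi_{0,K})\le\sigma(\psi)\in L^\infty(0,T;L^1)$, and $\cS_u\sigma_0$ exists. Uniqueness also follows from Lemma \ref{comp}.
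\end{proof}

\section{The Hookean dumbbell model}\label{sec5}

By Theorem \ref{thmFP}, the map $(u,\psi)\mapsto(u,\sigma(\psi))$ is a bijection from the weak solutions of (P) onto the minimal solutions of (Q). This leads to the first main result.

\begin{theorem}\label{main}
Let $\Omega\subset\R^2$ be a bounded Lipschitz domain, let $T>0$, and let $\psi_0$ be admissible.
\begin{enumerate}
\item[(a)] Under \eqref{H1}, model {\rm(P)} has exactly one weak solution.
\item[(b)] Under \eqref{H2}, model {\rm(P)} has exactly one weak solution that satisfies \eqref{EI}. The condition on $\theta_0$ in \eqref{H2} holds whenever $\theta_0\,\phi(\log_+\theta_0)\in L^1(\Omega)$ for a concave nondecreasing $\phi:[0,\infty)\to[0,\infty)$ with $\int_1^\infty\phi(r)r^{-2}\dd r=\infty$.
\end{enumerate}
In both cases $\rho(\psi)\equiv1$, equality holds in \eqref{EI}, and $\sigma(\psi)\in C([0,T];L^1)\cap\cX(s,T)$ for every $s>0$. Moreover, $(u,\sigma(\psi))$ solves the Oldroyd-B model {\rm(Q)}, the initial stress being attained in $L^1(\Omega)$.
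\end{theorem}

\begin{proof}
Everything follows from Theorems \ref{thmQ} and \ref{thmFP}, except the assertion about $\phi$. In the notation \eqref{tail}, the integrability assumption gives $\int_1^\infty\mathfrak t\,\phi'\dd r<\infty$. Suppose that $\liminf\Lambda(N)/\log N>0$. Then there are $c,C>0$ such that $\int_1^N(\mathfrak t(r)-c/r)\dd r\ge-C$ for all $N\ge1$. As $\phi'$ is nonnegative and nonincreasing, the second mean value theorem gives
\[
\int_1^N\Big(\mathfrak t(r)-\frac cr\Big)\phi'(r)\dd r\ge-C\phi'(1_+).
\]
Hence $\int_1^\infty\phi(r)r^{-2}\dd r=\phi(1)+\int_1^\infty\phi'(r)r^{-1}\dd r$ is finite, a contradiction.
\end{proof}

\section{Optimality of the hypotheses}\label{sec6}

The second main result is the converse of Theorem \ref{main}.

\begin{theorem}\label{sharp}
Let $\Omega\subset\R^2$ be a bounded Lipschitz domain, and let $f=0$.
\begin{enumerate}
\item[(a)] Let $\Phi:[0,\infty)\to(0,\infty)$ be nondecreasing, with
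\[
\liminf_{s\to\infty}\frac{\log(\Phi(s)/s)}{\sqrt{\log s}}\le0 .
\]
There are $u_0\in H$ and an admissible $\psi_0$ with $\Phi(\theta_0)\in L^1(\Omega)$ for which {\rm(P)} has no weak solution, for any $T>0$.
\item[(b)] Let $\phi:[0,\infty)\to[0,\infty)$ be nondecreasing, with $\int_1^\infty\phi(r)r^{-2}\dd r<\infty$. There is an admissible $\psi_0$ with $\theta_0\,\phi(\log_+\theta_0)\in L^1(\Omega)$ for which {\rm(P)}, with $u_0=0$, has no weak solution, for any $T>0$.
\end{enumerate}
In both cases $\|u_0\|^2+\cH(\psi_0)$ can be made arbitrarily small.
\end{theorem}

If the lower limit in (a) is positive, then $\Phi(\theta_0)\in L^1$ implies the condition on $\theta_0$ in \eqref{H1}. Thus the two theorems together decide every nondecreasing $\Phi$ and every concave nondecreasing $\phi$.

\subsection{The initial data}

We may assume that $0\in\Omega$. Put $E:=\diag(1,-1)$, $\nabla^\perp:=(-\partial_2,\partial_1)$, and
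\[
\kappa:=\frac k{16\pi\eps(\eps+\nu)},\qquad\varphi_j:=\frac{\one_{\{|x|^2<t_j\}}}{\pi t_j},\qquad v_j(x):=t_j^{-1/2}v\big(t_j^{-1/2}x\big),\qquad v:=-\nabla^\perp\big(x_1x_2\vartheta(|x|)\big).
\]
Here $0\le\vartheta\in C_0^\infty(1,\frac32)$ is not identically zero; it will be normalized in the proof of Lemma \ref{strain}. The $v_j$ have disjoint supports and equal $L^2$ norms. For a large $j_0$, let
\begin{equation}\label{data}
u_0:=\sum_{j\ge j_0}a_jv_j,\qquad\sigma_0:=\Id+\kappa^{-1}\sum_{j\ge j_0}Q_j\varphi_j,
\end{equation}
and let $\psi_0(x,\cdot)$ be the centred Gaussian density with covariance $\sigma_0(x)$. Writing $\mu_j:=\tr Q_j$, we consider two choices of coefficients.
\begin{enumerate}
\item[(D1)] The sequence $(a_j)\in\ell^2$ is positive and nonincreasing, and $j^{2/3}a_j$ is nondecreasing. Further, $Q_j=\frac12\mu_j\Id$, where $0\le\mu_j\le j^{-5/2}$ and $\limsup_j\mu_j\exp\big(\frac18\sum_{n=1}^ja_n\big)=\infty$.
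\item[(D2)] $a_j=0$ and $Q_j=\diag(j^{-5/2},24j^{-2})$.
\end{enumerate}
Since $\cH(\psi_0)=\frac12\int_\Omega(\tr(\sigma_0-\Id)-\log\det\sigma_0)$, we have $\|u_0\|^2+\cH(\psi_0)\le C\sum_{j\ge j_0}(a_j^2+\mu_j)$, which tends to zero as $j_0\to\infty$. In both cases $a_j$ is nonincreasing and $ja_j$ is nondecreasing, so that
\begin{equation}\label{slow}
a_{n+1}\ge(1-1/n)a_n,\qquad|a_j-a_n|\le(1+|j-n|)^2a_n/n .
\end{equation}

\begin{proposition}\label{none}
For the data \eqref{data}, with {\rm(D1)} or {\rm(D2)} and $f=0$, model {\rm(P)} has no weak solution.
\end{proposition}

The proof occupies the next two subsections. Suppose that $(u,\psi)$ is a weak solution. We are free to decrease $T$, constants may depend on the solution, and $n$ is always taken sufficiently large. By Theorem \ref{thmFP},
\begin{equation}\label{sum}
\sigma(\psi)=\sigma^{\rm r}+\kappa^{-1}\sum_{j\ge j_0}S_j,\qquad S_j:=\cS_u(Q_j\varphi_j),\qquad\sigma^{\rm r}:=\Sigma_u+\cS_u\Id\in L^\infty(0,T;L^2),
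\end{equation}
and the masses $h_j(t):=\int_\Omega\tr S_j(t)$ satisfy $\sup_t\sum_jh_j(t)<\infty$.

\subsection{Reduction to a matrix recurrence}

\begin{lemma}\label{bump}
If $T$ is small enough, then for all $j$ and $0<s\le t\le T$,
\begin{gather}
\sqrt{t+t_j}\,\|S_j(t)\|+\big\||x|S_j(t)\big\|+\frac{\||x|^2S_j(t)\|}{\sqrt{t+t_j}}\le Ch_j(t),\label{shape}\\
h_j(s)\le C(t/s)^{1/16}h_j(t),\qquad\text{and}\qquad h_j(t)\le C\mu_j\ \text{ if }t\le t_j .\label{hslow}
\end{gather}
\end{lemma}

\begin{proof}
Assume $Q_j\ne0$, omit the index $j$, and set $\tau:=t_j$. Let $g(t):=(t+\tau)^{1/4}h(t)$ and $\bar g(t):=\max_{[0,t]}g$. By \eqref{nashw}, $\|S\|\le C(t+\tau)^{-3/4}\bar g$. Also $|h'|\le Cb\|S\|$, by \eqref{lin}. Wherever $g\ge\bar g/2$ we therefore have
\[
g'\ge\bar g\,\Big(\frac1{8(t+\tau)}-\frac{Cb}{\sqrt{t+\tau}}\Big)\ge-C_1b^2\bar g .
\]
Choose $T$ such that $C_1\int_0^Tb^2\le\frac14$. Given $t$, start from a time at which $\bar g(t)$ is attained. From then until $t$ the function $\bar g$ is constant, and by continuity $g$ stays above $\frac34\bar g$. Thus $\bar g\le\frac43g$, which bounds the first term in \eqref{shape}.

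It follows that $|h'|\le Cb(t+\tau)^{-1/2}h$. Hence $|\log(h(t)/h(s))|\le C\big(\log\frac{t+\tau}{s+\tau}\big)^{1/2}$ for $0\le s\le t$, and this gives \eqref{hslow}.

Finally, let $W:=|x|^2S$. Test \eqref{lin} with $|x|^4S$ and use \eqref{GN} and $\|u\|_4^2\le Cb$, to get
\[
\frac{\rm d}{{\rm d}t}\|W\|^2\le Cb^2\|W\|^2+C\big\||x|S\big\|^2,\qquad\text{where}\quad\big\||x|S\big\|^2\le\|W\|\,\|S\| .
\]
Therefore $\|W(t)\|\le C\big(\|W(0)\|+\int_0^t\|S\|\big)\le C(t+\tau)^{1/4}\bar g(t)$, and \eqref{shape} follows.
\end{proof}

For a bounded nonnegative sequence let $x_n^*:=\sup_{i\ge n}e^{-(i-n)/16}x_i$; this is a one-sided form of the frequency envelopes of \cite{Tao}. We have $x\le x^*=x^{**}$, $\|x^*\|_{\ell^p}\le C\|x\|_{\ell^p}$, and
\begin{equation}\label{env}
\sum_{i\ge n}e^{-(i-n)/4}x_iy_i\le Cx_n^*y_n^* .
\end{equation}
Let $G(x,t):=(4\pi\eps t)^{-1}e^{-|x|^2/(4\eps t)}$, so that $\tn G_n\le C$, and define
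\[
\varrho_n:=a_n+\frac1n,\qquad\alpha_n:=[u]_n^*+\varrho_n,\qquad B_n:=\int_{I_n}\!\int_\Omega G\,\nabla u\dd x\dd t .
\]
Then $d,\varrho\in\ell^2$, $\alpha=\alpha^*\in\ell^4$, $\tr B_n=0$ and $|B_n|\le Cd_n\le Cd_n^*\le C\alpha_n$.

For a set $\cJ$ of indices $j\ge j_0$, put
\[
S:=\sum_{j\in\cJ}S_j,\quad m_n:=\sum_{j\in\cJ,\,j\ge n}\int_\Omega S_j(t_n),\quad c_n:=\tfrac12\tr m_n,\quad\zeta_n:=\tn{\mathring S}_n,\quad\hat\mu_n:=\sum_{j\in\cJ}e^{-|j-n|/2}\mu_j .
\]
The matrices $m_n$ are positive semidefinite and bounded, and $\hat\mu_n\le Cn^{-2}$.

\begin{lemma}\label{gauss}
With constants independent of $\cJ$, we have $c_n^*\le Cc_n$, $|m_n-m_{n+1}|\le C(d_nc_n+\hat\mu_n)$, and
\begin{align}
\tn{S-m_nG}_n&\le C(\alpha_nc_n+\hat\mu_n),\label{g1}\\
\tn{\mathring S-\mathring m_nG}_n&\le C(d_n^*c_n+\alpha_n\zeta_n^*+\hat\mu_n),\label{g2}\\
m_n-m_{n+1}&=\one_\cJ(n)Q_n+B_nm_n+m_nB_n^{\rm T}+O(\alpha_n^2c_n+\alpha_n\hat\mu_n).\label{mass}
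\end{align}
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{hslow}. Fix $n$ and let $R:=\sum_{j\in\cJ,\,j\ge n}S_j$. By Lemma \ref{bump}, for $i\ge n$ and $s\in I_i$,
\begin{equation}\label{R}
\tn{S-R}_i\le C\hat\mu_n,\qquad\sqrt s\,\|R(s)\|+\big\||x|R(s)\big\|\le Ce^{(i-n)/16}c_n .
\end{equation}
Let $\chi\in C_0^\infty(\Omega;[0,1])$ equal $1$ near the origin. Then $U:=\chi R$ solves $\partial_tU-\eps\Delta U=F+\nabla\cdot P$ in $\R^2$, where
\[
F=\chi\big((\nabla u)R+R(\nabla u)^{\rm T}-\gamma R\big)+(u\cdot\nabla\chi+\eps\Delta\chi)R,\qquad P=-(\chi u+2\eps\nabla\chi)\otimes R .
\]
Note that $\|F\|_1\le Cb\|R\|$ and $\||x|F\|_1\le Cb\||x|R\|$. For $t\in I_n$, Duhamel's formula gives
\begin{align*}
U(t)-G(t)\int U(t)&=\Big[G(t)*U(0)-G(t)\int U(0)\Big]+\int_0^t\Big[G(t-s)*F(s)-G(t)\int F(s)\Big]\dd s\\
&\quad+\int_0^t\nabla G(t-s)*P(s)\dd s=:T_1+T_2+T_3 .
\end{align*}
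Since $\|\nabla G(t)\|\le C/t$, we have $\|T_1\|\le Ct^{-1}\||x|U(0)\|_1$, and so $\tn{T_1}_n\le C\hat\mu_n$.

For $s\le t/2$, the $L^2$ norm of the integrand of $T_2$ is at most $Ct^{-1}(\||x|F\|_1+\sqrt s\,\|F\|_1)$. For $s>t/2$ it is at most $C(t-s)^{-1/2}\|F\|_1$. By \eqref{R} and Young's inequality,
\[
\tn{T_2}_n\le Cc_n\sum_{i\ge n}e^{-(i-n)/2}e^{(i-n)/16}d_i\le Cd_n^*c_n .
\]
The integrand of $T_3$ has $L^2$ norm at most $C(t-s)^{-3/4}\|P\|_{4/3}$, and $\|P\|_{L^{4/3}(\Omega\times I_i)}\le C\alpha_i\tn R_i$. We use the Hardy--Littlewood--Sobolev inequality in time for $i=n,n+1$, and H\"older's inequality for $i\ge n+2$. This gives
\[
\tn{T_3}_n\le C\sum_{i\ge n}e^{-(i-n)/4}\alpha_i\tn R_i\le C\alpha_nc_n .
\]
The traceless part of $T_3$ involves only $\mathring R$. Since $\tn{\mathring R}_i\le\zeta_i+C\hat\mu_n$, the same argument bounds it by $C(\alpha_n\zeta_n^*+\hat\mu_n)$. Finally, for $t\in I_n$,
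\[
\Big|\int U(t)-m_n\Big|\le C\big\||x|^2R(t)\big\|+C\int_{I_n}b\|R\|\le Cd_nc_n .
\]
These bounds prove \eqref{g1} and \eqref{g2}.

Integrating \eqref{lin} over $\Omega\times I_n$ gives
\[
m_n-m_{n+1}=\one_\cJ(n)\int_\Omega S_n(t_{n+1})+\int_{I_n}\!\int_\Omega\big((\nabla u)R+R(\nabla u)^{\rm T}-\gamma R\big),
\]
and $\int_\Omega S_n(t_{n+1})=Q_n+O(d_n^*\mu_n)$ by \eqref{lin} and Lemma \ref{bump}. The bound on $|m_n-m_{n+1}|$ follows from \eqref{R}. Replacing $R$ by $m_nG$ in the terms containing $\nabla u$, by means of \eqref{g1} and \eqref{R}, gives \eqref{mass}.
\end{proof}

From now on, symbols without a prime refer to the full set $\cJ=\{j\ge j_0\}$. The next lemma computes the reaction of the flow to the stress.

\begin{lemma}\label{strain}
We have $\alpha\in\ell^2$, $\alpha_n\le C(\varrho_n+c_n)$, and
\begin{equation}\label{Bn}
2B_n=a_nE-\mathring m_n+O(\alpha_n^2+\alpha_nc_n).
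\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: a test function.} Let $Y$ be a traceless matrix with $|Y|=1$. On $\R^2$ let
\[
\Xi(t):=-\Delta^{-1}\operatorname{curl}\nabla\cdot(YG(t)),
\]
a combination of second derivatives of the Newtonian potential of $G(t)$. Then $\partial_t\Xi=\eps\Delta\Xi$ and $|\nabla^l\Xi|\le C_l(|x|+\sqrt t)^{-2-l}$. The field $\nabla^\perp\Xi$ is the Leray projection of $-\nabla\cdot(YG)$, so that
\begin{equation}\label{dual}
(z,\nabla^\perp\Xi)=(\nabla z,YG)\qquad\text{for all }z\in V .
\end{equation}
Define
\[
\Psi(t):=\int_{I_n\cap(t,\infty)}\Xi\Big(s+\frac\nu\eps(s-t)\Big)\dd s,\qquad w:=\nabla^\perp\Psi .
\]
Then $w=0$ for $t\ge t_n$, and $-\partial_tw-\nu\Delta w=\one_{I_n}\nabla^\perp\Xi$. Also $|\nabla^l\Psi|\le C_lt_n(|x|+\sqrt{t_n})^{-2-l}$, and hence $\tn{\nabla w}_i\le Ce^{-(i-n)/2}$ for $i\ge n$. We use $\nabla^\perp(\chi\Psi)$ in \eqref{wNS}. Removing the cut-off $\chi$ costs $O(t_n)$, so by \eqref{dual},
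\begin{equation}\label{tested}
B_n:Y=(u_0,w(0))+\int_0^{t_n}(u\otimes u-k\mathring\sigma,\nabla w)\dd t+O(t_n).
\end{equation}

\emph{Step 2: the main terms.} Integration by parts and parity give
\[
\int_{\R^2}G\,\nabla v\dd x=E\int_{\R^2}x_1x_2\,\vartheta\,\partial_1\partial_2G\dd x,
\]
which is a positive multiple of $E$. By \eqref{dual} and scaling, $(v_j,w(0))=\beta_{j-n}\,Y:E$ with numbers $\beta_l>0$, $l\in\mathbb Z$, and the bound on $\nabla\Psi$ gives $\beta_l\le Ce^{-|l|/2}$. The $\beta_l$ depend only on $\nu$, $\eps$ and, linearly, on $\vartheta$. We normalize $\vartheta$ by $\sum_l\beta_l=\frac12$. Then \eqref{slow} gives
\[
(u_0,w(0))=\tfrac12a_n\,Y:E+O(\varrho_n^2).
\]

Let $Z$ be a constant symmetric traceless matrix. The mean of $(\xi^\perp\cdot Z\xi)(\xi^\perp\cdot Y\xi)$ over the unit circle is $\frac14Y:Z$. By Plancherel's theorem,
\[
\int_{\R^2}ZG(t):\nabla\nabla^\perp\Xi(r)\dd x=\frac1{4\pi^2}\int_{\R^2}e^{-\eps(t+r)|\xi|^2}\frac{(\xi^\perp\cdot Z\xi)(\xi^\perp\cdot Y\xi)}{|\xi|^2}\dd\xi=\frac{Y:Z}{16\pi\eps^2(t+r)^2}.
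\]
Consequently,
\[
\frac k\kappa\int_0^{t_n}\!\!\int_{\R^2}ZG:\nabla w=\frac{k\,Y:Z}{16\pi\kappa}\int_{I_n}\int_0^s\frac{\dd t\dd s}{(\eps(s+t)+\nu(s-t))^2}=\frac12\,Y:Z .
\]
Replacing $\R^2$ by $\Omega$ here costs $O(t_n|Z|)$.

We take $Z=\mathring m_n$ and insert \eqref{sum} in \eqref{tested}. The terms $u\otimes u$ and $\sigma^{\rm r}$ contribute $O(\alpha_n^2)$, by \eqref{env}. Lemma \ref{gauss} gives $\sum_{i\ge n}e^{-(i-n)/2}|m_i-m_n|\le C(d_n^*c_n+n^{-2})$. As $Y$ is arbitrary, we arrive at
\begin{equation}\label{Bfine}
|2B_n-a_nE+\mathring m_n|\le C\Big(\alpha_n^2+d_n^*c_n+\sum_{i\ge n}e^{-(i-n)/2}\tn{\mathring S-\mathring m_iG}_i\Big).
\end{equation}
Together with \eqref{g1} and \eqref{env}, this proves \eqref{Bn}.

\emph{Step 3: the size of $\alpha$.} From $\|v_j\|\le C$, $\|v_j\|_V\le Ct_j^{-1/2}$ and $\|v_j\|_{V'}\le Ct_j^{1/2}$ we obtain $[e^{-\nu tA}v_j]_n\le Ce^{-|j-n|/4}$. Lemma \ref{stokes} and \eqref{slow} then give $[u]_n\le C(\varrho_n+\zeta_n^*+\alpha_n^2)$. We take envelopes and absorb the term $(\alpha^2)_n^*\le\alpha_n\sup_{i\ge n}\alpha_i$, which yields
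\begin{equation}\label{al}
\alpha_n\le C(\varrho_n+\zeta_n^*).
\end{equation}
By \eqref{g1}, $\zeta_n^*\le C(c_n+n^{-2})$. Hence $\zeta$ is bounded and $\alpha_n\le C(\varrho_n+c_n)$.

Next, \eqref{g2}, \eqref{Bfine} and $|B_n|\le Cd_n$ give
\[
\zeta_n\le C|\mathring m_n|+\tn{\mathring S-\mathring m_nG}_n\le C(d_n^*+\varrho_n+\alpha_n^2+\alpha_n\zeta_n^*).
\]
The first three terms on the right belong to $\ell^2$, and $\alpha\in\ell^4$. Since $\zeta$ is bounded, we deduce first that $\zeta\in\ell^4$, and then that $\zeta\in\ell^2$. By \eqref{al}, $\alpha\in\ell^2$.
\end{proof}

\subsection{Analysis of the recurrence}

\begin{proof}[Proof of Proposition \ref{none}]
In Steps 1 and 3, a prime refers to the set $\cJ=\{j\ge J\}$. Then
\begin{equation}\label{minimal}
0\le m_n'\le m_n,\qquad m_J'=m_J,\qquad\lim_{J\to\infty}m_n'=0\ \text{ for each fixed }n .
\end{equation}
The last property holds because $m_n'$ is the tail of a convergent series. It expresses the minimality of the stress.

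\emph{Step 1: $c_n\to0$.} By \eqref{Bn}, $|\mathring m_n|\le C\alpha_n$. Since $\tr B_n=0$, the trace of \eqref{mass} gives $c_n-c_{n+1}=O(\alpha_n^2)$. Hence $m_n\to c_\infty\Id$ for some $c_\infty\ge0$. Suppose that $c_\infty>0$. By \eqref{mass},
\[
m_{n+1}=(\Id-B_n)m_n(\Id-B_n)^{\rm T}+O(\alpha_n^2),
\]
and the same holds for $m'$, uniformly in $J$. The quantity $\tr(m_n^{-1}m_n')$ is invariant under simultaneous congruence, so its increments are $O(\alpha_n^2)$. It equals $2$ at $n=J$. It is therefore at least $1$ for some fixed $n$ and all $J>n$, which contradicts \eqref{minimal}.

\emph{Step 2: $c_n+\alpha_n\le C\varrho_n$.} The anticommutator of two symmetric traceless $2\times2$ matrices is a multiple of $\Id$. By Lemma \ref{strain}, the traceless part of \eqref{mass} therefore reads
\begin{equation}\label{dev}
(1+c_n)\mathring m_n=\mathring m_{n+1}+c_na_nE+\mathring Q_n+O\big(c_n(\varrho_n+c_n)^2+\alpha_nn^{-2}\big).
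\end{equation}
For nonnegative sequences $x,y,e$ with $x_n\to0$,
\begin{equation}\label{maxp}
(1+c_n)x_n\le x_{n+1}+c_ny_n+e_n\ \text{ for all }n\quad\Longrightarrow\quad x_n\le\sup_{i\ge n}y_i+\sum_{i\ge n}e_i .
\end{equation}
Indeed, with $\bar y:=\sup_{i\ge n}y_i$, we have $(x_i-\bar y)_+\le(x_{i+1}-\bar y)_++e_i$ for $i\ge n$. Let $\bar c_n:=\sup_{i\ge n}c_i$ and $\bar z_n:=\sup_{i\ge n}|\mathring m_i|$. Then \eqref{dev} and \eqref{maxp} give $\bar z_n\le C(\varrho_n+\bar c_n^2)$.

Since $\tr B_n=0$, the terms in \eqref{mass} containing $B_n$ do not change the determinant to first order. Thus
\[
|\det m_n-\det m_{n+1}|\le C(\alpha_n^2c_n^2+n^{-2}c_n+n^{-4}).
\]
We sum this and use $\det m_n=c_n^2-\frac12|\mathring m_n|^2$, to get
\[
\bar c_n^2\le\tfrac12\bar z_n^2+C\bar c_n^2\sum_{i\ge n}\alpha_i^2+C\bar c_n/n+Cn^{-3}.
\]
Hence $\bar c_n\le C(\bar z_n+1/n)\le C(\varrho_n+\bar c_n^2)$. By Step 1, $c_n\le C\varrho_n$, and then $\alpha_n\le C\varrho_n$ by Lemma \ref{strain}.

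\emph{Step 3: the diagonal entries.} The matrices $E$ and $Q_n$ are diagonal. Applying \eqref{maxp} to the off-diagonal entry of \eqref{dev} gives $(m_n)_{12}=O(\varrho_n^2)$. Let $p_n:=(m_n)_{11}$ and $r_n:=(m_n)_{22}$. Then \eqref{Bn} and \eqref{mass} become
\begin{gather}
2B_n=g_nE+O(\varrho_n^2),\qquad g_n:=a_n+\tfrac12(r_n-p_n),\label{Bg}\\
p_{n+1}=(1-g_n)p_n-(Q_n)_{11}+O(\varrho_n^3),\qquad r_{n+1}=(1+g_n)r_n-(Q_n)_{22}+O(\varrho_n^3).\label{pr}
\end{gather}
We claim that
\begin{equation}\label{often}
p_n\le\varrho_n\qquad\text{for infinitely many }n .
\end{equation}
For $n<J$ we also have $p_{n+1}'=(1-g_n)p_n'+O(\varrho_n^3)$, uniformly in $J$. If \eqref{often} were false, then, since $(Q_n)_{11}\le n^{-5/2}$,
\[
\Big|\frac{p_{n+1}'}{p_{n+1}}-\frac{p_n'}{p_n}\Big|\le C\,\frac{\varrho_n^3+n^{-5/2}}{p_{n+1}}\le C(\varrho_n^2+n^{-3/2}).
\]
The right-hand side is summable and $p_J'=p_J$. This contradicts \eqref{minimal}, as in Step 1.

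\emph{Step 4: the data {\rm(D2)}.} Here $\varrho_n=1/n$. If $r_n\le5/n$ for some large $n$, then $g_nr_n\le\frac{25}2n^{-2}$, and \eqref{pr} gives $r_{n+1}\le r_n-10n^{-2}\le5/(n+1)$. By induction, $\lim_ir_i\le5/n-10/n<0$, which is impossible. Thus $r_n>5/n$ for all large $n$.

Now take a large $n$ as in \eqref{often}. Then $g_n\ge2/n$, and
\[
p_{n+1}\le(1-2/n)p_n-\tfrac12n^{-5/2}\le1/(n+1).
\]
By induction this holds for all later indices. Hence $(i+1)^2p_{i+1}\le i^2p_i-\frac12i^{-1/2}$ for all $i\ge n$. This forces $p_i<0$ for large $i$, a contradiction.

\emph{Step 5: the data {\rm(D1)}.} Here $na_n\to\infty$, so $\varrho_n\le\frac32a_n$ for large $n$. If $p_n\le\frac32a_n$ and $n$ is large, then $g_n\ge a_n/4$, and by \eqref{pr} and \eqref{slow},
\[
p_{n+1}\le\tfrac32a_n\big(1-\tfrac14a_n+Ca_n^2\big)\le\tfrac32a_n(1-1/n)\le\tfrac32a_{n+1}.
\]
By \eqref{often} there is therefore an $n_1$, as large as we please, such that $g_n\ge a_n/4$ for all $n\ge n_1$.

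Let a prime now refer to the single index set $\cJ=\{j\}$, where $j>n_1$. Put $x_n:=p_n'-\frac12r_n'$. By \eqref{mass} and \eqref{Bg}, for $n_1\le n\le j$,
\begin{align*}
x_{n+1}&=x_n-g_n\big(p_n'+\tfrac12r_n'\big)-\tfrac14\mu_j\one_{\{n=j\}}+O\big(a_n^2c_n'+a_ne^{-(j-n)/2}\mu_j\big)\\
&\le\big(1-\tfrac18a_n\big)x_n-\tfrac14\mu_j\one_{\{n=j\}}+Ca_ne^{-(j-n)/2}\mu_j .
\end{align*}
We have $x_{j+1}=0$ and $x_{n_1}\le C$. Iterating and using \eqref{slow}, we find that
\[
\tfrac14\mu_j\le C\exp\Big(-\frac18\sum_{n=n_1}^ja_n\Big)+Ca_j\mu_j .
\]
Since $a_j\to0$, the sequence $\mu_j\exp(\frac18\sum_{n=1}^ja_n)$ is bounded, contrary to (D1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
It remains to choose coefficients that give $\theta_0$ the required integrability.

(a) Choose numbers $R_l$ with $\log R_l\ge4^{4l}$ and $R_{l+1}\ge R_l^2$ such that
\[
\Phi(R_l)\le R_le^{L_l},\qquad L_l:=4^{-l}\sqrt{\log R_l}\ge(\log R_l)^{1/4}\ge4^l .
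\]
Let $j_l$ be the largest integer with $(\pi\kappa)^{-1}e^{j_l-2L_l}\le R_l/4$. Then $j_l/\log R_l\to1$. After finitely many $l$ are discarded, the $j_l$ are positive and strictly increasing, and $e^{-2L_l}\le j_l^{-5/2}$. Put $\mu_{j_l}:=e^{-2L_l}$, put $\mu_j:=0$ for all other $j$, and let
\[
a_n:=\sum_l2^{-l}j_l^{1/6}(j_l+n)^{-2/3}.
\]
The $l$th summand has $\ell^2$ norm at most $\sqrt3\cdot2^{-l}$, and it has the two monotonicity properties in (D1). Moreover, $\sum_{n=1}^{j_l}a_n\ge2^{-l-1}\sqrt{j_l}$, and the ratio of this number to $L_l$ tends to infinity. Thus (D1) holds. On the annulus $t_{j_{l+1}}\le|x|^2<t_{j_l}$ we have $\theta_0\le2+\frac14\sum_{i\le l}R_i\le R_l$. Therefore
\[
\int_\Omega\Phi(\theta_0)\dd x\le|\Omega|\Phi(2)+\sum_l\pi t_{j_l}\Phi(R_l)\le C+C\sum_le^{-L_l}<\infty .
\]

(b) Take the data (D2). On the annulus $t_{j+1}\le|x|^2<t_j$ we have $\theta_0\le Cj^{-2}e^j$, which is at most $e^j$ for large $j$. Hence $\int_\Omega\theta_0\,\phi(\log_+\theta_0)\dd x\le C+C\sum_jj^{-2}\phi(j)<\infty$.
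\end{proof}

\section{Concluding remarks: the stress-defect measure}\label{sec7}

The generalised solutions constructed in \cite{DS}, like the subsolutions of \cite[Section 6]{BS}, solve the Fokker--Planck equation, but their momentum equation contains an additional positive semidefinite stress. For the data of Theorem \ref{sharp} this defect cannot vanish on any interval $(0,T)$, since otherwise there would be a weak solution on that interval. No choice of approximation scheme can therefore remove it.

The data (D2) satisfy $\Lambda(N)=O(\log N)$, in the notation \eqref{tail}. Hence the requirement in \eqref{H2} that the lower limit be zero cannot be weakened to boundedness of the quotient.

Two questions are not settled here. The first is whether uniqueness under \eqref{H2} holds without the energy inequality. The second is the three-dimensional problem, to which our arguments do not apply, because they rest on the two-dimensional inequalities \eqref{GN}.

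\end{document}
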